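\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal kernel decay for symmetry of stable solutions]{Optimal kernel decay for the symmetry of stable solutions of nonlocal equations involving nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded stable solutions of $\int\Phi'[u(x)-u(y)]K(x-y)\,dy=f(u(x))$ in the plane. They are one-dimensional if the mass of $K$ on the annulus $r<|z|<2r$ is $O(r^{-2})$. The exponent $2$ is optimal: for each $\theta<2$ we construct an operator of $p$-Laplacian type, with decay $r^{-\theta}$, that has a stable solution which is not one-dimensional. When $\Phi''(0)>0$, symmetry holds with no decay rate and no smoothness for every kernel comparable to a radially nonincreasing function. For general kernels it fails even for linear operators, for each $\theta<1$.
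\end{abstract}

\section{Introduction}

Consider, for $\Omega\subset\RR^2$, the nonlocal energy
\[
\mathcal E(u,\Omega)=\frac12\iint_{\RR^4\setminus(\RR^2\setminus\Omega)^2}\Phi[u(x)-u(y)]K(x-y)\,dy\,dx-\int_\Omega F(u)\,dx .
\]
With $f=F'\in C^1(\RR)$, its Euler--Lagrange equation is
\begin{equation}\label{main}
T_\Phi[u](x):=p.v.\int_{\RR^2}\Phi'[u(x)-u(y)]K(x-y)\,dy=f(u(x))\quad\text{in }\RR^2 .
\end{equation}
We assume throughout that $\Phi\in C^2(\RR)$ is even, that $\Phi(0)=0$, that $\Phi''(t)>0$ for $t\ne0$, and that for some $\beta\ge2$
\begin{equation}\label{Phi}
\Phi''(t)\le C|t|^{\beta-2}\quad\text{for }|t|\le1 .
\end{equation}
The choices $\Phi(t)=t^2/2$, $|t|^p/p$ and $\sqrt{1+t^2}-1$ give linear operators, operators of $p$-Laplacian type and operators of minimal graph type. The kernel $K\ge0$ is even, measurable and positive near the origin, and $\int\min\{|z|,1\}^\beta K\,dz<\infty$. The model kernel is
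\begin{equation}\label{rough}
K(z)=\frac{c(z)}{|z|^{2+\alpha}},\qquad 0<\alpha<\beta,
\end{equation}
where $c$ is measurable and lies between two positive constants. We also consider kernels that have this form near the origin and satisfy only
\begin{equation}\label{decay}
D(r):=\int_{r<|z|<2r}K(z)\,dz\le Cr^{-\theta}\quad\text{for large }r .
\end{equation}

Set $\bar K(z)=\min\{|z|,1\}^{\beta-2}K(z)$. Let $\mathcal H$ be the space of bounded functions $v$ such that $\int_{B_R}\int_{\RR^2}[v(x)-v(x+z)]^2\bar K(z)\,dz\,dx<\infty$ for all $R$. A \emph{solution} of \eqref{main} is a bounded, globally Lipschitz weak solution with $\nabla u\in\mathcal H$. The last condition allows us to differentiate the equation. It holds if $\nabla u$ is locally Lipschitz, and it is automatic if $\Phi''(0)>0$. We write
\[
J(x,y)=\Phi''[u(x)-u(y)]K(x-y).
\]

\begin{dfn}\label{stable}
A solution $u$ of \eqref{main} is stable if, for all $\zeta\in C_c^\infty(\RR^2)$,
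\begin{equation}\label{stab}
\int f'(u)\zeta^2\,dx\le\frac12\iint J(x,y)[\zeta(x)-\zeta(y)]^2\,dx\,dy .
\end{equation}
\end{dfn}

In \cite{fs}, stability means that there is $\phi>0$ with
\begin{equation}\label{lin}
p.v.\int J(x,y)[\phi(x)-\phi(y)]\,dy=f'(u(x))\phi(x).
\end{equation}
This implies \eqref{stab} by \cite[Proposition 2.1]{fs}.

The question whether such solutions depend on one variable only goes back to De Giorgi's conjecture for the Allen--Cahn equation. For the classical results on it see \cite{gg,ac,savin,dkw}, and for the recent classification of stable solutions in $\RR^3$ see \cite{cffs,llw}. For the fractional Laplacian in the plane, symmetry was proved in \cite{csm,cs,sv} through the extension problem. Hamel, Ros-Oton, Sire and Valdinoci \cite{hrsv} treated linear operators with compactly supported kernels, and Fazly and Gui \cite{fg} allowed \eqref{decay} with $\theta>3$. For general $\Phi$, Fazly and Sire \cite[Theorem 3.1]{fs} proved symmetry under \eqref{decay} with $\theta>\beta+1$; their proof also uses a bounded gradient and the differentiated equation. Heavier tails have been reached by the domain variations of Savin and Valdinoci \cite{sav}, which need two derivatives of $K$. See Cinti, Serra and Valdinoci \cite{csv} for stable sets, Cabr\'e, Cinti and Serra \cite{ccs} for $BV$ estimates of stable solutions, and Bucur \cite{bucur} for minimizers of nonlinear energies.

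We determine the optimal exponent in the theorem of Fazly and Sire. Symmetry holds for $\theta=2$, whatever $\beta$ is (Theorem \ref{thmdecay}). For every $\theta<2$ and all $\alpha,\beta$, it fails for some admissible $\Phi$, $K$ and $f$ (Theorem \ref{thmopt}). Slower decay is possible when the kernel has some structure. Theorem \ref{thmdecay} also covers kernels with smooth tails, and hence the fractional $p$-Laplacian of every order for $p\ge2$. If $\Phi''(0)>0$, Theorem \ref{thmrough} covers every kernel comparable to a radially nonincreasing function, and in particular all kernels \eqref{rough}. To our knowledge this is new already for linear operators. Some hypothesis on $K$ is needed in the linear case too: Theorem \ref{thmlin} gives a counterexample for every $\theta<1$.

The function $\Phi$ in Theorem \ref{thmopt} is degenerate and depends on $\theta$. We do not find the threshold for each fixed $\Phi$. For linear operators our results place it in $[1,2]$.

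The article is organized as follows. Section \ref{secpoin} contains the Poincar\'e inequality that we use. Sections \ref{secdecay} and \ref{secrough} prove the symmetry results, and Sections \ref{secopt} and \ref{seclin} construct the counterexamples.

\section{A Poincar\'e inequality for stable solutions}\label{secpoin}

We first justify the differentiation of \eqref{main}. Here and below $e$ is a unit vector and $w=\partial_eu=w^+-w^-$.

\begin{lemma}\label{lemlin}
Let $u$ be a stable solution and let $\zeta\in\mathcal H$ have compact support. Then \eqref{stab} holds, and
\begin{equation}\label{weaklin}
\frac12\iint J(x,y)[w(x)-w(y)][\zeta(x)-\zeta(y)]\,dx\,dy=\int f'(u)w\zeta\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded and Lipschitz, \eqref{Phi} gives $J(x,y)\le C\bar K(x-y)$. Translations are continuous in the seminorms defining $\mathcal H$, so by mollification we may take $\zeta\in C_c^\infty$. The quotient $w_h=[u(\cdot+he)-u]/h$ satisfies \eqref{weaklin} with $J$ and $f'(u)$ replaced by coefficients $J_h\le C\bar K$ and $|V_h|\le C$, which converge to them pointwise. Moreover $w_h=\int_0^1w(\cdot+the)\,dt$ converges to $w$ in $L^2_{loc}$ and in the seminorms of $\mathcal H$. Let $h\to0$.
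\end{proof}

If $\Phi''(0)>0$, then $J_h$ is comparable to $K$. Testing the equation for $w_h$ with $w_h$ times the square of a cutoff then shows that $\nabla u\in\mathcal H$, as claimed in the introduction.

The next inequality is a directional form of \cite[Theorem 2.1]{fs}, which descends from \cite{sz}. We keep the signs on the right-hand side.

\begin{thm}\label{thmpoin}
Let $u$ be a stable solution. For every Lipschitz $\eta\ge0$ with compact support,
\begin{equation}\label{poin}
8\iint J\,w^+(x)w^-(y)\eta(x)\eta(y)\,dx\,dy\le\iint J\,w(x)w(y)[\eta(x)-\eta(y)]^2\,dx\,dy .
\end{equation}
\end{thm}

\begin{proof}
Use $|w|\eta$ in \eqref{stab} and $w\eta^2$ in \eqref{weaklin}, and subtract. Then apply the identity
\[
(|a|s-|b|t)^2-(a-b)(as^2-bt^2)=ab(s-t)^2-4(a^+b^-+a^-b^+)st
\]
and the symmetry of $J$.
\end{proof}

\begin{lemma}\label{lem1d}
If $J(x,y)w^+(x)w^-(y)=0$ a.e.\ for every $e$, then $u$ is one-dimensional.
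\end{lemma}

\begin{proof}
Let $K>0$ in $B_{2r}$. The gradient vanishes a.e.\ on each level set of $u$. Hence $J(x,y)>0$ for a.e.\ $(x,y)$ with $|x-y|<2r$ and $\nabla u(y)\neq0$. Let $e$ run over a countable dense set. We find that for a.e.\ such pair, $\nabla u(x)$ is a nonnegative multiple of $\nabla u(y)$.

Let $\Sigma$ be the support of $|\nabla u|\,dx$. Each $x\in\Sigma$ has a unique unit vector $\nu(x)$ such that $\nabla u=|\nabla u|\nu(x)$ a.e.\ in $B_r(x)$. So $u$ is a function of $y\cdot\nu(x)$ in this ball. The diameter orthogonal to $\nu(x)$ therefore lies in $\Sigma$, and $\nu$ is constant on it. By iteration the same holds for the whole line through $x$ orthogonal to $\nu(x)$. Two such lines cannot cross, so $\nu$ is constant on $\Sigma$ up to sign.
\end{proof}

\section{One-dimensional symmetry: kernels with decay and smooth kernels}\label{secdecay}

In this section $\Phi$ may be degenerate. For $K_2=0$, condition \eqref{rec} below is the Chung--Fuchs recurrence criterion \cite{cf}. For probabilistic methods in De Giorgi's problem see \cite{bbg}. Our treatment of $K_2$ is an infinitesimal form of the domain variations in \cite{sav,csv,bucur}.

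\begin{thm}\label{thmdecay}
Suppose that there is $K_2\in C^2(\RR^2)$ with $|K_2|+|z||\nabla K_2|+|z|^2|\nabla^2K_2|\in L^1$ such that
\begin{equation}\label{rec}
\int_{B_1}\frac{d\xi}{m(\xi)}=\infty,\qquad m(\xi):=|\xi|^2+\int_{|z|>1}(1-\cos\xi\cdot z)\,|K-K_2|(z)\,dz .
\end{equation}
Then every stable solution of \eqref{main} is one-dimensional. This applies in each of the following cases.
\begin{enumerate}
\item[(i)] \eqref{decay} holds with $\theta=2$.
\item[(ii)] Outside some ball, $K$ is $C^2$ and $|z||\nabla K|+|z|^2|\nabla^2K|$ is integrable.
\end{enumerate}
\end{thm}

\begin{proof}
For $\eta\in H^1(\RR^2)$ set
\[
\mathcal D(\eta)=\|\nabla\eta\|_2^2+\frac12\iint_{|x-y|>1}[\eta(x)-\eta(y)]^2|K-K_2|(x-y)\,dx\,dy=c\int m|\hat\eta|^2\,d\xi .
\]
We claim that for $0\le\eta\in C_c^\infty$ the right-hand side of \eqref{poin} is at most $C\mathcal D(\eta)$. Write $K=(K-K_2)+K_2$. Since $w$ is bounded and $\|\eta(\cdot+z)-\eta\|_2\le|z|\|\nabla\eta\|_2$, the claim is clear for the part $K-K_2$.

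For the other part put $H(x,y)=[\eta(x)-\eta(y)]^2K_2(x-y)$, and let $\partial_x,\partial_y$ denote derivatives in the direction $e$. Two integrations by parts give
\[
\iint\Phi''[u(x)-u(y)]w(x)w(y)H=-\iint\Phi[u(x)-u(y)]\,\partial_x\partial_yH .
\]
Here $\Phi[u(x)-u(y)]$ is bounded, and
\[
|\partial_x\partial_yH|\le2|\nabla\eta(x)||\nabla\eta(y)||K_2|+2|\eta(x)-\eta(y)|\big(|\nabla\eta(x)|+|\nabla\eta(y)|\big)|\nabla K_2|+[\eta(x)-\eta(y)]^2|\nabla^2K_2| .
\]
By the Cauchy--Schwarz inequality in $x$, for fixed $x-y$, the integral is at most $C\|\nabla\eta\|_2^2$. This proves the claim.

Now let
\[
\eta_\eps(x)=c_\eps\int_{B_1}\frac{\cos x\cdot\xi}{m(\xi)+\eps}\,d\xi,\qquad \frac1{c_\eps}=\int_{B_1}\frac{d\xi}{m(\xi)+\eps}.
\]
By \eqref{rec}, $c_\eps\to0$ as $\eps\to0$. Since $m\ge|\xi|^2$, the probability measures $c_\eps(m+\eps)^{-1}d\xi$ on $B_1$ concentrate at the origin, so $\eta_\eps\to1$ pointwise. Also $\eta_\eps\in H^1$ and $\mathcal D(|\eta_\eps|)\le\mathcal D(\eta_\eps)\le Cc_\eps$. As $\mathcal D\le C\|\cdot\|_{H^1}^2$, approximation in $H^1$ yields $0\le\eta_n\in C_c^\infty$ with $\eta_n\to1$ a.e.\ and $\mathcal D(\eta_n)\to0$. Theorem \ref{thmpoin}, Fatou's lemma and Lemma \ref{lem1d} give the symmetry.

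In case (i) take $K_2=0$; then $m(\xi)\le C|\xi|^2\log(2/|\xi|)$ in $B_1$. In case (ii) take $K_2=K$ outside a large ball; then $m(\xi)\le C|\xi|^2$.
\end{proof}

\section{One-dimensional symmetry: rough kernels}\label{secrough}

We now assume neither a decay rate nor smoothness. The idea of controlling $\int|w|$ by the product $\int w^+\int w^-$ comes from \cite{csv}. There the second variation is estimated by differentiating the kernel. We estimate it in terms of $\int|w|$ itself and compare different scales.

\begin{thm}\label{thmrough}
Let $\Phi''(0)>0$. Suppose that, for some nonincreasing $\rho:(0,\infty)\to[0,\infty)$ and some $\Lambda\ge1$,
\[
K(z)\ge\rho(|z|)\quad\text{and}\quad\int|z|^2\big(K(z)-\Lambda\rho(|z|)\big)^+dz<\infty .
\]
Then every stable solution of \eqref{main} is one-dimensional. In particular, this holds for all kernels \eqref{rough} with $0<\alpha<2$.
\end{thm}

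\begin{proof}
Here $\beta=2$ and $J$ is comparable to $K$. Fix $e$ with $w\not\equiv0$, choose coordinates with $e=e_1$, and put $M=\|u\|_\infty$. For $j\ge0$ set $\mu_j=\rho(2^{j+1})-\rho(2^{j+2})$ and $m_j=4^j\mu_j$. Then
\[
\sum_j\mu_j\one_{\{|z|\le2^{j+1}\}}\le K(z)\le K_*(z)+\Lambda\sum_j\mu_j\one_{\{|z|<2^{j+2}\}},\qquad\int|z|^2K_*<\infty .
\]
The first inequality shows that $\sum m_j<\infty$.

Let $\mathcal Q_j$ be the family of dyadic squares of side $2^j$. For $Q\in\mathcal Q_j$ set $V(Q)=\int_Q|w|$ and $P(Q)=\int_Qw^+\int_Qw^-$. Since $|\int_Qw|\le2M2^j$,
\begin{equation}\label{VP}
V(Q)^2\le4P(Q)+4M^24^j .
\end{equation}
Theorem \ref{thmpoin} gives
\begin{equation}\label{dy}
\sum_j\mu_j\sum_{Q\in\mathcal Q_j}(\min_Q\eta)^2P(Q)\le C\iint K\,w^+(x)w^-(y)\eta(x)\eta(y)\le C\|\nabla\eta\|_2^2+C\sum_j\mu_jS_j(\eta),
\end{equation}
where $S_j(\eta)=\iint_{|x-y|<2^{j+2}}|w(x)||w(y)|[\eta(x)-\eta(y)]^2$. Let $o(Q)$ be the oscillation of $\eta$ on the concentric square $9Q$. Split $S_j$ over the pairs $Q,Q'\in\mathcal Q_j$ with $Q'\subset9Q$. Each pair contributes at most $V(Q)V(Q')o(Q)o(Q')$. By \eqref{VP},
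\begin{equation}\label{Sj}
S_j(\eta)\le C\sum_{Q\in\mathcal Q_j}\big(P(Q)+4^j\big)o(Q)^2 .
\end{equation}
Finally, define
\[
d_k=\sup_{Q\in\mathcal Q_k}4^{-k}V(Q),\qquad I_k=\sup_{Q_0\in\mathcal Q_k}\ \sum_{j\le k}\mu_j\sum_{Q\in\mathcal Q_j,\ Q\subset Q_0}P(Q).
\]
These numbers are finite, $I_k$ is nondecreasing, and $0<d_k/4\le d_{k+1}\le d_k$.

\smallskip\noindent{\bf Step 1}: \emph{Two bounds for $I_k$.} Given $Q_0\in\mathcal Q_k$, take $0\le\eta\le1$ equal to $1$ on $Q_0$ and supported in $3Q_0$, with $|\nabla\eta|\le C2^{-k}$. Let $A\ge1$ be an integer. If $j\le k-A$, then $o(Q)\le C2^{j-k}$, and the squares with $o(Q)\ne0$ lie in a bounded number of squares of $\mathcal Q_k$. So \eqref{Sj} gives
\[
\sum_{j\le k-A}\mu_jS_j\le C4^{-A}I_k+C\sum_jm_j .
\]
For the other $j$ we use $S_j\le C4^kd_k4^jd_j$. Insert these bounds in \eqref{dy}, take the supremum over $Q_0$, and fix $A$ so large that $I_k$ can be absorbed. We obtain
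\begin{equation}\label{up}
I_k\le C+C4^kd_k\sum_{j>k-A}m_jd_j .
\end{equation}
In the other direction, for $j\le k$ the Cauchy--Schwarz inequality and \eqref{VP} give
\[
4\sum_{Q\in\mathcal Q_j,\ Q\subset Q_0}P(Q)\ge4^{j-k}V(Q_0)^2-4M^24^k .
\]
Therefore
\begin{equation}\label{low}
I_k\ge\frac3{16}\,4^kd_k^2\sum_{j\le k,\ 2^jd_k\ge4M}m_j .
\end{equation}

\smallskip\noindent{\bf Step 2}: \emph{The sequence $I_k$ is bounded.} Suppose that $I_k\to\infty$. By \eqref{up}, $4^kd_k^2\sum_{j>k-A}m_j\to\infty$. Hence $2^kd_k\to\infty$, and infinitely many $m_j$ are positive. By \eqref{up} and \eqref{low}, for all large $k$,
\begin{equation}\label{star}
d_k\sum_{j\le k,\ 2^jd_k\ge4M}m_j\le C\sum_{j>k-A}m_jd_j .
\end{equation}
The right-hand side tends to zero, which forces $d_k\to0$. Put $\lambda_k=1-d_{k+1}/d_k\in[0,3/4]$. Then
\[
\lambda_k\ge\frac12\log\frac{d_k}{d_{k+1}},\qquad\frac{\lambda_k}{d_k}\le\frac1{d_{k+1}}-\frac1{d_k}.
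\]
Multiply \eqref{star} by $\lambda_k/d_k$ and sum over $k\ge k_0$, with $k_0$ large. The right-hand side is at most
\[
C\sum_{j>k_0-A}m_j\frac{d_j}{d_{j+A}}\le C4^A\sum_{j>k_0-A}m_j .
\]
On the left, fix $j>k_0-A$ and let $j'=\max\{j,k_0\}$. Since $d_k\to0$, the coefficient of $m_j$ is
\[
\sum_{k\ge j',\ d_k\ge4M2^{-j}}\lambda_k\ge\frac12\log\frac{2^jd_{j'}}{4M}\ge\frac12\log\frac{\inf_{k\ge k_0}2^kd_k}{2^{A+2}M}.
\]
The last quantity tends to infinity with $k_0$. As $0<\sum_{j>k_0-A}m_j<\infty$, this is a contradiction.

\smallskip\noindent{\bf Step 3}: \emph{Conclusion.} Each quadrant is an increasing union of dyadic squares, so Step 2 gives $\sum_j\mu_j\sum_{Q\in\mathcal Q_j}P(Q)<\infty$. Let $\eta_n$ equal $1$ in $B_n$, $2-\log|x|/\log n$ in $B_{n^2}\setminus B_n$, and $0$ elsewhere. Then $\|\nabla\eta_n\|_2\to0$, and for each fixed $Q$ we have $o(Q)=0$ when $n$ is large.

For each $j$, only a bounded number of squares $Q\in\mathcal Q_j$ satisfy ${\rm dist}(0,9Q)\le2^j$. The others have $o(Q)\le C2^j/({\rm dist}(0,9Q)\log n)$, and $o(Q)=0$ unless $9Q$ meets $B_{n^2}\setminus B_n$. They contribute at most $C/\log n$ to $\sum_{Q\in\mathcal Q_j}o(Q)^2$. So this sum is bounded uniformly in $j$ and $n$, and it tends to zero for fixed $j$. By \eqref{Sj} and dominated convergence, $\sum_j\mu_jS_j(\eta_n)\to0$. Now \eqref{dy} and Fatou's lemma give $K(x-y)w^+(x)w^-(y)=0$ a.e., and Lemma \ref{lem1d} applies.
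\end{proof}

\section{Optimality of the decay rate}\label{secopt}

We write $C_b^2$ for the space of $C^2$ functions that are bounded together with their first and second derivatives.

\begin{thm}\label{thmopt}
Let $0<\theta<2$ and $\alpha>0$. For every sufficiently large even integer $p$ and $\Phi(t)=t^p/p$, there exist
\begin{itemize}
\item an even kernel $K\ge0$ that equals $|z|^{-2-\alpha}$ in $B_1$ and satisfies \eqref{decay},
\item a function $f\in C^3(\RR)$, and
\item a solution $u\in C_b^2(\RR^2)$ of \eqref{main} with $0<u<2$ and $u(x)\to0$ as $|x|\to\infty$,
\end{itemize}
such that \eqref{lin} has a bounded, continuous, positive solution. Thus $u$ is stable in both senses and is not one-dimensional.
\end{thm}

For $p\ge\beta$ this $\Phi$ satisfies \eqref{Phi}. The bound for all $t$ required in \cite{fs} is obtained by changing $\Phi$ on $\{|t|\ge2\}$, which does not affect $u$.

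In the construction, the part of $u$ in a large ball is repeated many times far away, with small amplitude. The kernel joins the original to these copies, and they hold it in place. The copies are numerous, so the reaction on each one is small. Their amplitude is small, so the degenerate operator hardly sees their own oscillation.

\subsection*{The construction}
Fix $q\in(1,2)$ with $q\theta<2$, and set $B=2q/(q-1)$. Choose $\eps>0$ small, and then an even $p>\alpha+5$ large, so that
\begin{equation}\label{par}
2-\frac{2(1+\eps)}q-\theta(q-1)\ge\eps(2+q+B),\qquad\eps(p-1)\ge\theta q^2+\eps(2+q^2+B).
\end{equation}
In particular $1+\eps<q$. For $k\ge0$ put
\[
R_k=R^{q^k},\quad a_k=R_k^{-\eps},\quad\ell_k=R_k/a_k,\quad m_k=R_k^{-\theta},\quad\delta_k=a_k^B,\quad c_k=2^{-k}.
\]
Then $\delta_{k+1}=a_{k+1}^2\delta_k$, $\delta_k\le a_k^2$ and $\delta_k\le a_{k+1}$. Take $R$ so large that
\[
100\ell_k\le R_{k+1},\qquad a_k\le2^{-(k+3)p}\quad\text{for all }k,\qquad\sum m_k\le1 .
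\]
Constants $C$ in this section do not depend on $k$ or $R$.

For $k\ge1$ let $Z_k=\{z\in4\ell_{k-1}\mathbb Z^2:R_k\le|z|\le2R_k\}$. It has $N_k\ge R_k^2/(C\ell_{k-1}^2)$ points. Define $K=\sum_{k\ge0}K_k$ and $f=\sum_{k\ge1}f_k$, where $K_0=|z|^{-2-\alpha}\one_{B_1}$ and, for $k\ge1$,
\[
K_k=\frac{m_k}{N_k}\sum_{z\in Z_k}\frac{\one_{B_{\delta_k}(z)}}{\pi\delta_k^2},\qquad f_k(t)=m_k\big[(1-a_k)(t-c_k)^+\big]^{p-1}.
\]
The kernel is even and satisfies \eqref{decay}.

Fix $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Set $h_0=c_1\chi(x/\ell_0)$ and
\[
h_k=c_{k+1}\chi(x/\ell_k)+h_{k-1}+a_k\sum_{z\in Z_k}h_{k-1}(\cdot-z),\qquad U=\lim_{k\to\infty}h_k .
\]
The function $h_k$ is supported in $B_{3\ell_k/4}$. The function $h_{k-1}$ and its translates have disjoint supports, inside the region where $\chi(x/\ell_k)=1$. Hence $0\le h_k\le1-c_{k+1}$, $\|h_k\|_{C^3}\le C$, and $U=c_{k+1}+h_k$ in $B_{2\ell_k}$. It follows that
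\begin{equation}\label{copy}
U(x+z)=c_j+a_j[U(x)-c_j]\quad\text{for }x\in B_{2\ell_{j-1}},\ z\in Z_j .
\end{equation}

Let $\Omega_0=B_{\ell_0}$ and $\Omega_k=B_{\ell_k}\setminus B_{\ell_{k-1}}$, and let $\delta(x)=\delta_k$ on $\Omega_k$. On $\Omega_k$ we have $c_{k+1}\le U\le c_k+a_k$ and $|\nabla U|+|\nabla^2U|\le Ca_k$. We use the seminorms and the norm
\[
|g|_x=\sum_{|\gamma|\le2}\frac{|\partial^\gamma g(x)|}{\gamma!},\qquad\|v\|=\sup_x\frac{|v|_x}{\delta(x)} .
\]
Note that $|gh|_x\le|g|_x|h|_x$. Finally, put
\[
G=\sum_{j\ge1}G_j,\qquad G_j=(p-1)a_jm_j\big[(1-a_j)(U-c_j)^+\big]^{p-2}.
\]

\begin{lemma}\label{lemest}
Let $v\in C^2$ with $\|v\|\le1$. Set $u=U+v$, $g_z=u-u(\cdot+z)$ and $A=(p-1)\int g_z^{p-2}K(z)\,dz-f'(u)$. Then $G>0$ and, for $x\in\Omega_k$,
\begin{align}
|1/G|_x&\le C/G(x),\label{e1}\\
|A-G|_x&\le Ca_kG(x),\label{e2}\\
\int|g_z^{p-2}|_x\,\delta(x+z)K(z)\,dz&\le Ca_kG(x)\delta_k,\label{e3}\\
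|T_\Phi[U]-f(U)|_x&\le Ca_kG(x)\delta_k .\label{e4}
\end{align}
\end{lemma}

\begin{proof}
Since $U(x)\ge c_{k+1}$, we have $G(x)\ge G_{k+2}(x)\ge a_ka_{k+2}m_{k+2}$. If $|x|\le\ell_k/2$, then $U(x)\ge c_k$, and so $G(x)\ge G_{k+1}(x)\ge a_ka_{k+1}m_{k+1}$. By \eqref{par},
\begin{equation}\label{err}
E:=a_k^{p-1}+\frac{m_k}{N_k}\one_{\{|x|\le\ell_k/2\}}\le Ca_kG(x)\delta_k,\qquad a_k^{p-2}\le Ca_kG(x),
\end{equation}
where the second term of $E$ is omitted if $k=0$. Since $|G|_x\le C(G(x)+a_k^{p-2})\le CG(x)$, we get \eqref{e1}. For the other bounds we estimate the contributions of $K_j$, $f_j$ and $G_j$ for each $j$.

\smallskip\noindent{\bf Case 1}: $j\le k$. Let $z\in{\rm supp}\,K_j$ and $y=x+z$. Call $z$ exceptional if $k\ge1$ and $|y|<3\ell_{k-1}/4$. This requires $j=k$ and $|x|\le3R_k\le\ell_k/2$. The exceptional $z$ lie in just one of the balls forming $K_k$, so their mass is at most $m_k/N_k$. For them we use $|g_z|_x\le C$.

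If $z$ is not exceptional, then at both $x$ and $y$ we have $U=c_{k+1}[1+\chi(\cdot/\ell_k)]+O(a_k)$, the first two derivatives of $U$ are $O(a_k)$, and $\delta\le a_k$. As $|z|/\ell_k\le3a_k$, we obtain $|g_z|_x\le Ca_k$. If $j=0$ we also have $|g_z(x)|\le Ca_k|z|$. Then $|g_z^r|_x\le Ca_k^r|z|^{r-2}$ for $r=p-2$ and $r=p-1$, and this is integrable against $K_0$.

For $1\le j\le k$, the seminorms of $f_j(u)$ and $f_j'(u)$ at $x$ vanish unless $u(x)>c_j$. In that case $|u-c_j|_x\le Ca_k$. The same remark, with $U$ in place of $u$, applies to $G_j$.

Altogether, the indices $j\le k$ contribute at most $C(a_k^{p-2}+E)$ to \eqref{e2}, and at most $CE$ to \eqref{e3} and \eqref{e4}.

\smallskip\noindent{\bf Case 2}: $j>k$. Put $\sigma=(1-a_j)(U-c_j)$, which is nonnegative near $x$. Also put $\tau=(1-a_j)(u-c_j)$ and $S=\sigma(x)+a_k$. For $z\in{\rm supp}\,K_j$ we have $x+z\in\Omega_j$. By \eqref{copy} and $\|U\|_{C^3}\le C$,
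\[
g_z=\tau+a_jv+r_z,\qquad|r_z|_x\le C\delta_j\le Ca_j^2\delta_k .
\]
Moreover $|\tau-\sigma|_x\le\delta_k\le a_kS$, and $|\sigma|_x+|\tau|_x+|g_z|_x\le CS$. We shall also use
\[
a_jm_jS^{p-2}\le C\big(G_j(x)+m_ja_k^{p-2}\big).
\]

The contribution to \eqref{e3} is at most $Cm_jS^{p-2}\delta_j\le Ca_k\delta_k\,a_jm_jS^{p-2}$. When $v=0$ we have $f_j(U)=m_j\sigma^{p-1}$ and $g_z=\sigma+r_z$, so the same bound holds for the contribution to \eqref{e4}. Since $p$ is even, the contribution to $A-G$ is $p-1$ times
\[
\int(g_z^{p-2}-\tau^{p-2})K_j\,dz+a_jm_j(\tau^{p-2}-\sigma^{p-2})+(1-a_j)m_j(\tau^-)^{p-2}.
\]
The first two terms have seminorm at most $Ca_jm_jS^{p-3}\delta_k\le Ca_k\,a_jm_jS^{p-2}$. The seminorm of the last term vanishes unless $\tau(x)<0$, and then $|\tau|_x\le Ca_k$. So it is at most $Cm_ja_k^{p-2}$.

Summing over $j$ and using \eqref{err} completes the proof.
\end{proof}

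\begin{proof}[Proof of Theorem \ref{thmopt}]
On the closed unit ball of the Banach space $\{v\in C^2:\|v\|<\infty\}$, consider
\[
\mathcal S(v)=v-\frac{T_\Phi[U+v]-f(U+v)}G .
\]
Its derivative in the direction $\psi$ is
\[
\frac1G\Big[(G-A)\psi+(p-1)\int g_z^{p-2}\psi(\cdot+z)K(z)\,dz\Big].
\]
By Lemma \ref{lemest}, both $\|\mathcal S(0)\|$ and the Lipschitz constant of $\mathcal S$ are at most $Ca_0$. For large $R$, $\mathcal S$ is therefore a contraction of the ball. Its fixed point gives a solution $u=U+v\in C_b^2$ with $0<u<2$ that tends to $0$ at infinity. Such a function cannot be one-dimensional.

It remains to solve \eqref{lin}. For large $R$, \eqref{e2} gives $A\ge G/2$. Define $P\psi(x)=A(x)^{-1}\int J(x,y)\psi(y)\,dy$. Then \eqref{lin} reads $\phi=P\phi$, and \eqref{e3} gives $P\delta\le\delta/2$. The function $w=\partial_1u\not\equiv0$ satisfies $w=Pw$, so $|w|\le P|w|$. We claim that
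\begin{equation}\label{defect}
P|w|-|w|\le C\delta .
\end{equation}
Fix $x\in\Omega_k$ and a sign $\varsigma$ with $\varsigma\partial_1U(x)\ge0$. At $x$ we have $P|w|-|w|\le P|w|-\varsigma w=2P[(\varsigma w)^-]$. If $j>k$ and $z\in{\rm supp}\,K_j$, then \eqref{copy} gives $\varsigma w(x+z)\ge-C\delta_j$, and we use \eqref{e3}. If $j\le k$, then $|w(x+z)|\le Ca_k$ for nonexceptional $z$. By Case 1 these indices contribute at most $CE/G(x)\le C\delta_k$. This proves \eqref{defect}.

The sequence $P^n|w|$ increases. By \eqref{defect} and $P\delta\le\delta/2$, it stays below $|w|+2C\delta$. Its limit $\phi\ge|w|$ is bounded and satisfies $\phi=P\phi$. It is continuous, because $x\mapsto J(x,\cdot)$ is continuous with values in $L^1$.

Suppose that $\phi(x)=0$. Take $j$ large and $z\in Z_j$. Since $u>0$ and $u\to0$ at infinity, the values of $u$ on $B_1(x+z)$ are smaller than those on $B_1(x)$. Thus $J(x,\cdot)>0$ on $B_{\delta_j}(x+z)$, so $\phi(x+z)=0$. In turn $J(x+z,\cdot)>0$ on $B_{\delta_j}(x)$, so $\phi=0$ there. The zero set of $\phi$ is open and closed, and $\phi\not\equiv0$. Hence $\phi>0$.
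\end{proof}

\section{A counterexample for linear operators}\label{seclin}

In this section $\Phi(t)=t^2/2$, and we write $T=T_\Phi$ and $\br x=(1+|x|^2)^{1/2}$. The solution below consists of three straight layers through the origin. Each is held in place by a heavy tail of the kernel in its own direction. We prove stability in the sense of Definition \ref{stable} and make no claim about \eqref{lin}.

\begin{thm}\label{thmlin}
Let $0<\theta<1$ and $0<\alpha<2$. There exist an even kernel $K\ge0$, of the form \eqref{rough} in $B_1$ and satisfying \eqref{decay}, an odd $f\in C^4(\RR)$ with $f(\pm1)=0$, and a stable solution $u\in C_b^2(\RR^2)$ of $Tu=f(u)$ with the following property. In six sectors of angle $\pi/3$, the limits of $u$ along rays are alternately $1$ and $-1$. In particular, $u$ is not one-dimensional.
\end{thm}

\begin{proof}
{\bf Step 1}: \emph{The kernel.} Let $\kappa$ be the probability density on $\RR$ with Fourier transform $e^{-|\xi|^\theta}$. It is even and decreasing on $(0,\infty)$, and $\kappa(t)\asymp\br t^{-1-\theta}$ and $|\kappa^{(j)}(t)|\le C_j\br t^{-1-\theta-j}$; see \cite{zol}. Its $n$-fold convolution is $\kappa_n(t)=n^{-1/\theta}\kappa(n^{-1/\theta}t)\asymp n(n^{1/\theta}+|t|)^{-1-\theta}$.

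Fix $0<\lambda<1/\theta-1$. Set $\mu=1-\theta\lambda\in(\theta,1)$ and $\zeta=\sum_{n\ge1}n^\lambda\kappa_n$. Summing the above bounds gives
\begin{equation}\label{zeta}
\zeta-\kappa*\zeta=\sum_{n\ge1}[n^\lambda-(n-1)^\lambda]\kappa_n\asymp\br t^{-\mu},\qquad|\zeta^{(j)}(t)|\le C\br t^{\theta-\mu-j}\quad(j\le2).
\end{equation}
Splitting the integral at $|\tau|=|t|/2$, we also get
\begin{equation}\label{zeta2}
\int\kappa(\tau)|\zeta(t+\tau)-\zeta(t)|\,d\tau\le C\br t^{-\mu}.
\end{equation}

Let $\nu_1,\nu_2,\nu_3$ be unit vectors with sum zero, and let $e_i=\nu_i^\perp$. For $0<\eps<1<R$ put $k(t)=R^{-1}\kappa(t/R)$ and $\varrho=(2\eps)^{-1}\one_{[-\eps,\eps]}$. Define
\[
K=K_0+K_1+K_2+K_3,\qquad K_0=\eps|z|^{-2-\alpha}\one_{B_1},\qquad K_i(z)=k(z\cdot e_i)\varrho(z\cdot\nu_i).
\]
This kernel has the required properties, and $K_1,K_2,K_3$ each have mass one. No constant below depends on $R$.

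Let $g(x)=\br{x/R}^{-\mu}$ and $b(x)=\br x^{-2}$. Splitting at $|z|=|x|/2$ shows, for $i\ge1$, that $K_i*g\le Cg$ and $K_i*b\le C/(R+|x|)\le Cg/R$. Hence, for small $\eps$,
\begin{equation}\label{gb}
Tg\ge-C_1g,\qquad Tb\ge\tfrac{11}4b-Cg/R .
\end{equation}

\smallskip\noindent{\bf Step 2}: \emph{The profile and the nonlinearity.} On functions of $s=x\cdot\nu_i$, the operator $T$ acts as $L=L_0+2(I-\tilde k*)$. Here $L_0$ comes from $K_0+K_i$ and does not depend on $R$. Its kernel is supported in $[-1,1]$ and has second moment $O(\eps)$. The probability density $\tilde k$ satisfies $\tilde k\le Ck$. Both kernels are even and nonincreasing on $(0,\infty)$.

Let $S$ be the odd function with $S'=c(1-s^2)_+^5$ and $S(1)=1$. Since $S'$ is convex near $\pm1$, we have
\[
2S'(s)-S'(s+\tau)-S'(s-\tau)\le C\tau^2S'(s).
\]
We fix $\eps$ so small that \eqref{gb} holds and $LS'\le\frac52S'$.

Let $\omega(s)=\br s^{-2}+k(s)$. Then $\|\omega\|_1\le C$, $k*\omega\le Ck$ and $L\omega\ge-C\omega$. Fix $\Lambda\ge C_1+3$ so large that $(L+\Lambda)\omega\ge\omega$. The resolvent $(L+\Lambda)^{-1}$ is convolution with a positive measure of mass $1/\Lambda$. Set $U=\Lambda(L+\Lambda)^{-1}S$. This function is odd, $U(\pm\infty)=\pm1$, and
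\begin{equation}\label{U}
U'\ge\frac{\Lambda S'}{\Lambda+5/2},\qquad U'\ge\Lambda(L_0+2+\Lambda)^{-1}S'>0,\qquad|U^{(j)}|\le C\omega\quad(1\le j\le3).
\end{equation}
The second lower bound does not depend on $R$.

Moreover, $U$ is concave on $(0,\infty)$. Indeed, $U''$ is odd and tends to zero at infinity, and $(L+\Lambda)U''=\Lambda S''\le0$ on $(0,\infty)$. At a positive maximum of $U''$ on $(0,\infty)$ we would have $LU''\ge0$, because the kernel of $L$ is even and nonincreasing. This is impossible.

Define $f(t)=\Lambda[S(U^{-1}(t))-t]$ for $|t|<1$, and $f(t)=\Lambda({\rm sgn}\,t-t)$ otherwise. Then $f$ is odd and of class $C^4$, and
\begin{equation}\label{f}
LU=f(U),\qquad-\Lambda\le f'\le\tfrac52,\qquad f(t)=\Lambda({\rm sgn}\,t-t)\ \text{ for }|t|\ge U(1).
\end{equation}

\smallskip\noindent{\bf Step 3}: \emph{An approximate solution.} For $\delta>0$ with $\delta\zeta\le1$, put
\[
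\Psi_i(x)=U\big(x\cdot\nu_i+\delta\zeta(x\cdot e_i/R)\big),\qquad\Psi=\Psi_1+\Psi_2+\Psi_3 .
\]
Let $\mathcal N=\{x:\min_i|x\cdot\nu_i|\le s_0\}$, where $s_0\ge3$. Outside $\mathcal N$, two of the numbers $x\cdot\nu_i$ have the same sign, and the third is minus their sum. By concavity, $U(a)+U(a')-U(a+a'+3)$ is nondecreasing in $a,a'\ge0$. So outside $\mathcal N$ the sign of $\Psi$ is $\sum_i{\rm sgn}(x\cdot\nu_i)$, and
\[
|\Psi|\ge2U(s_0-1)-U(2s_0+1)\ge U(2)-C/s_0-Cs_0/R .
\]
By \eqref{U} we can fix $s_0$ and $c_0>0$ such that, for all large $R$,
\begin{equation}\label{bulk}
|\Psi|\ge U(1)+2c_0\quad\text{outside }\mathcal N .
\end{equation}

We claim that
\begin{equation}\label{res}
T\Psi-f(\Psi)\ge c\,\delta g\one_{\mathcal N}-C(\delta^2+1/R)g-Cb .
\end{equation}
First consider $\sum_if(\Psi_i)-f(\Psi)$. It vanishes outside $\mathcal N$ by \eqref{f} and \eqref{bulk}. If, say, $|x\cdot\nu_1|\le s_0$, then since $f$ is odd its absolute value is at most
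\[
2\Lambda|\Psi_2+\Psi_3|\le C\omega(|x|)\le Cb+Cg/R .
\]

Next fix $x$, and write $s=x\cdot\nu_1$, $t=x\cdot e_1$ and $\sigma=s+\delta\zeta(t/R)$. The function $V(y)=U(y\cdot\nu_1+\delta\zeta(t/R))$ is an exact solution, and $W=\Psi_1-V$ vanishes at $x$. So
\[
T\Psi_1(x)-f(\Psi_1(x))=-p.v.\int W(x+z)K(z)\,dz .
\]
We estimate the parts of $K$ separately.

By Taylor's formula, \eqref{zeta2} and \eqref{U}, the part $K_1$ contributes
\[
\delta\,(\varrho*U')(\sigma)\,(\zeta-\kappa*\zeta)(t/R)+O\big(\delta^2\omega(s)\br{t/R}^{-\mu}\big).
\]
The first term is positive, and it is at least $c\delta g(x)$ if $|s|\le s_0$. The second is $O(\delta^2g(x))$, because $\omega(s)\le C\br{s/R}^{-1}$.

In $B_1(x)$ we have $|\nabla^2W|\le C\omega(s)/(R+|t|)$. So the part $K_0$ contributes $O(1/(R+|x|))$.

On the support of $K_i$ with $i=2,3$, write $\tau=z\cdot e_i$. Then $z\cdot\nu_1=\pm\frac{\sqrt3}2\tau+O(1)$, and
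\[
|W(x+z)|\le C\omega(s+z\cdot\nu_1)\min\Big\{1,\frac{1+|\tau|}{R+|t|}\Big\}.
\]
The first entry of the minimum gives the bound $Ck(s)\le C/(R+|s|)$ for the integral. The second gives $C/(R+|t|)$, because $(1+|\tau|)k(\tau)\le C$ and $\|\omega\|_1\le C$. So these parts also contribute $O(1/(R+|x|))=O(g/R)$.

The same estimates hold for $\Psi_2$ and $\Psi_3$, and \eqref{res} follows.

\smallskip\noindent{\bf Step 4}: \emph{Barriers.} Let $h=Mb+\delta^{3/2}g$ and $\overline u=\Psi+h$. Take $M\ge1$ to be at least eight times the coefficient of $b$ in \eqref{res}. By \eqref{gb} and \eqref{res},
\[
T\overline u-f(\overline u)\ge c\,\delta g\one_{\mathcal N}-\big(C\delta^2+CM/R+C_1\delta^{3/2}\big)g+\tfrac{21}8Mb-[f(\Psi+h)-f(\Psi)].
\]
The last bracket is at most $\frac52h$. Choose $\delta$ small, and then $R$ large. The right-hand side is then positive everywhere, for the following reasons.
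\begin{itemize}
\item In $\mathcal N$, the term $c\delta g$ dominates the other multiples of $g$.
\item Where $Mb\ge c_0$, the remaining term $\frac18Mb$ dominates them.
\item At all other points $h\le2c_0$. By \eqref{bulk} the bracket equals $-\Lambda h$, and $(\Lambda-C_1)\delta^{3/2}$ exceeds $C\delta^2+CM/R$.
\end{itemize}
Thus $\overline u$ is a strict supersolution, and $\underline u(x)=-\overline u(-x)$ is a subsolution. Since $\zeta$ is even and positive, $\underline u\le\overline u$. Along any ray on which no $x\cdot\nu_i$ vanishes, both barriers tend to $\sum_i{\rm sgn}(x\cdot\nu_i)=\pm1$.

\smallskip\noindent{\bf Step 5}: \emph{The solution and its stability.} Put $\Lambda'=\Lambda+1$, $u_0=\overline u$ and
\[
u_{n+1}=(T+\Lambda')^{-1}[f(u_n)+\Lambda'u_n]\in C_b^2 .
\]
The sequence decreases to a distributional solution $u$ with $\underline u\le u\le\overline u$. Up to a constant factor, $T$ differs from $(-\Delta)^{\alpha/2}$ by convolution with a finite measure. A bounded function whose image under $(-\Delta)^{\alpha/2}$ is bounded, or lies in $C^\gamma$, belongs to $C^{\gamma'}$ for all $\gamma'<\alpha$, or $\gamma'<\gamma+\alpha$, respectively \cite[Propositions 2.8 and 2.9]{sil}. Iterating this gives $u\in C_b^2$.

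Let $\psi_n=u_n-u$, and write $f(u_n)-f(u)=V_n\psi_n$ with $V_n=\int_0^1f'(u+t\psi_n)\,dt$. Then
\[
(T+\Lambda')\psi_{n+1}=(V_n+\Lambda')\psi_n,\qquad V_n+\Lambda'\ge1 .
\]
Since $\overline u$ is not a solution, $\psi_0\not\equiv0$. By the strong maximum principle, $\psi_n>0$ for all $n\ge1$. As $\psi_n\ge\psi_{n+1}$, we get $T\psi_{n+1}\ge V_n\psi_{n+1}$. Multiply by $\xi^2/\psi_{n+1}$ with $\xi\in C_c^\infty$, integrate, and use $(a-a')(s^2/a-t^2/a')\le(s-t)^2$ for $a,a'>0$. This yields
\[
\int V_n\xi^2\,dx\le\frac12\iint[\xi(x)-\xi(y)]^2K(x-y)\,dx\,dy .
\]
Letting $n\to\infty$ proves \eqref{stab}.
\end{proof}

\end{document}
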